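\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\bn{\bigskip\noindent}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}

\title{Flexible polyhedra of edge length 1\\ without self-intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a closed surface made of equilateral triangles of edge length 1
can be flexible without intersecting itself. Such surfaces exist in every genus
$g\geq 1$, with at least $g$ degrees of freedom. They remain flexible if all
their faces are replaced by copies of one triangle sufficiently close to the
equilateral one. The case of the sphere is left open.
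\end{abstract}

\section{Introduction}

Whether a closed polyhedron can move while its faces stay rigid is one of the
oldest questions of discrete geometry. {\sc Cauchy} excluded this for convex
polyhedra, {\sc Bricard} found flexible octahedra with self-intersections, and
{\sc Connelly} \cite{Con} found a flexible polyhedron without them. In these
examples the shapes of the faces are chosen to suit the construction. Here we
allow no such choice: every face has to be an equilateral triangle of edge
length 1.

\bn
{\sc Brakhage, Niemeyer, Plesken, Robertz} and {\sc Strzelczyk} \cite{BNPRS}
studied the realizations of the icosahedron by such triangles and discovered
a curve of them. Its members necessarily intersect themselves. Indeed, they are
invariant under a half-turn of 3-space which reverses the orientation of the
abstract icosahedron, whereas a rotation mapping an embedded closed surface to
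itself preserves its orientation. This raises the question whether flexibility
with equilateral faces forces self-intersections. We prove that it does not.

\bn
A realization of a simplicial surface assigns a point of $\R^3$ to each vertex.
It is embedded if its affine extension to the triangles is injective. As in
\cite{BNPRS}, neighbouring triangles may be coplanar. Two realizations are
congruent if they differ by an isometry of $\R^3$. A closed surface of genus $g$
with $n$ vertices has $3n-6+6g$ edges, so the expected dimension of its
set of congruence classes of realizations with edge length 1 is $-6g$.

\begin{theorem}\label{main}
For every $g\geq 1$ there is a closed orientable simplicial surface $S_g$ of
genus $g$ with a continuous family, parametrized by $[0,1]^g$, of pairwise
non-congruent embedded realizations in $\R^3$ in which all edges have length $1$.
\end{theorem}

\noindent
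The flexibility is not an accident of the equilateral shape.

\begin{theorem}\label{congruent}
The surface $S_g$ can be chosen such that, for every triangle $T$ with side
lengths sufficiently close to $1$, it has a continuous $g$-parameter family of
pairwise non-congruent embedded realizations with all faces congruent to $T$.
\end{theorem}

\noindent
Section~\ref{sec:panels} shows that a piece of surface which moves as a rigid
body can be rebuilt from equilateral triangles, under conditions on its boundary
only. Section~\ref{sec:torus} provides a flexible torus of sixteen such pieces.
It can be laid flat, and then its edges cross in finitely many points.
Section~\ref{sec:crinkle} replaces part of an edge by a flexible disc of
eighteen equilateral triangles. With these discs we remove the crossings and
prove Theorem~\ref{main} in Section~\ref{sec:crossings}.
Theorem~\ref{congruent} is proved in Section~\ref{sec:congruent}. No machine
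computation is involved. We do not estimate the number of triangles, and we
have not been able to settle the case $g=0$.

\bn
The plan of flattening a self-intersecting flexible surface, moving its faces
apart, and removing the remaining contacts by ``crinkles'' is due to
{\sc Connelly} \cite{Con}. For unrestricted faces much more is now known: there
are embedded flexible polyhedra of every genus \cite{Sht} and with only eight
vertices \cite{GGLS}, and there are general methods for producing and using
crinkles \cite{AG,HG}. We know of no earlier embedded flexible polyhedron
with equilateral, or even with congruent, faces. {\sc Goldberg}'s Siamese
dipyramid \cite{Gol} has equilateral faces and its models move easily, but it
is rigid. For square faces there are rigidity theorems, in particular for the
torus \cite{DSS}. {\sc Glazyrin} and {\sc Pak} \cite{GP} discuss flexible
surfaces of unit triangles with self-intersections allowed, and {\sc Doyle} and
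{\sc Ellison} \cite{DE} conjecture uniqueness for a class of equilateral spheres
with vertex degrees at most 6.

Our flat torus belongs to the classical flexible translational surfaces, see
\cite{Naw} and the references there. Our crinkle is {\sc Connelly}'s with two
pairs of faces exchanged for sectors of a bipyramid, in the spirit of the
twinning construction of \cite{AG}. Such sectors occur in \cite{Gol,GP}, and
\cite{GP} also uses the density of the multiples of an irrational angle. What
has to be added is a way of fitting these parts together exactly, and without
intersections, when no edge length can be adjusted.

\section{Frames and panels}\label{sec:panels}

Surfaces and isotopies are piecewise linear unless a formula says otherwise.
We use repeatedly that the embedded realizations of a finite simplicial complex
form an open set. Cartesian coordinates are $X,Y,Z$, the $Z$-axis is vertical,
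and projection always means vertical projection to the plane $Z=0$.

\begin{definition}
1.) Take a regular tetrahedron of edge length $1$ and affine coordinates
$\xi_1,\xi_2,\xi_3$ in which its vertices are the origin and the three unit
points. Its \underline{frame} $\Lambda$ is the set of planes
\[
\xi_1=r,\quad \xi_2=r,\quad \xi_3=r,\quad \xi_1+\xi_2+\xi_3=r \qquad (r\in\Q).
\]
Those of the last kind are called \underline{oblique}. The \underline{points}
of $\Lambda$ are those with rational coordinates $\xi_i$, its \underline{lines}
are the lines in which two of its planes meet, and its \underline{directions}
are the twelve unit vectors parallel to its lines.\\
2.) The planes with $r\in\frac1N\Z$ cut space into regular tetrahedra and
octahedra of edge length $1/N$. Their faces are the \underline{$N$-triangles}.
A \underline{$\Lambda$-disc} is a disc which is a union of $N$-triangles for
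some $N$.
\end{definition}

\noindent
Each $N$-triangle is a face of exactly one of these tetrahedra. Each line of
$\Lambda$ lies in two of its planes, which meet at the angle
$\alpha=\arccos\frac13$. Since $2\cos\alpha$ is not an algebraic integer,
$\alpha/\pi$ is irrational. Two directions at an angle of $60^\circ$ are
parallel to a common plane of $\Lambda$. A disc with its faces in planes and its
edges in lines of $\Lambda$ is a $\Lambda$-disc.

\begin{definition}
1.) A \underline{panelled surface} is a closed surface $S$ embedded in $\R^3$,
with a finite graph $\Gamma\subset S$ whose edges are straight segments and
which divides $S$ into closed discs, the \underline{panels}. Each panel $F$
carries a frame $\Lambda_F$ such that the vertices and edges of $\Gamma$ on
$\partial F$ are points of $\Lambda_F$ and lie on lines of $\Lambda_F$. Nothing is
required of the shape of $F$.\\
2.) A \underline{motion} consists of a continuous family of isometries $g_F(t)$
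for each panel, with $g_F(0)={\rm id}$, such that the isometries of adjacent
panels agree on their common edges.\\
3.) The link of a vertex of $\Gamma$ in $S$ is a simple closed curve on the unit
sphere, divided by the edge directions into one arc for each adjacent panel.
The vertex is \underline{admissible} if this curve is isotopic, with the edge
directions fixed, to one in which the arc of each panel $F$ consists of pieces
of great circles parallel to planes of $\Lambda_F$.
\end{definition}

\begin{remark}\label{arcs}
1.) Homotopic systems of disjoint arcs on a punctured surface are isotopic. To
check admissibility it therefore suffices to find a simple closed curve of the
required kind whose arcs are homotopic to those of the link, on the sphere
punctured at the edge directions. For at most three edges this homotopy
condition is void.\\
2.) Let a plane of $\Lambda$ be horizontal. Then six directions are horizontal.
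Three point upwards; they have elevation $\arctan\sqrt2>45^\circ$ and mutual
angles $60^\circ$. A horizontal direction $u$ makes an angle of $60^\circ$ with
exactly one of them, say $u^*$, and the azimuths of $u$ and $u^*$ differ by
$30^\circ$. For horizontal directions $u,v$ at an angle of $120^\circ$ we call
the spherical polygon $u,u^*,v^*,v$ the \underline{upper arc} from $u$ to $v$.
The \underline{lower arc} is defined in the same way.
\end{remark}

\begin{proposition}\label{replace}
If all vertices of a panelled surface are admissible, then each panel $F$ can
be replaced by a $\Lambda_F$-disc with the same boundary such that the resulting
surface is again embedded.
\end{proposition}

\noindent
We first treat a neighbourhood of $\Gamma$ and then the rest.

\begin{lemma}\label{collar}
If all vertices are admissible, then after an isotopy of $\R^3$ fixing $\Gamma$
each panel $F$ has a neighbourhood of $\partial F$ consisting of $N$-triangles
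of $\Lambda_F$.
\end{lemma}

\begin{proof}
Near a vertex $S$ is the cone over the link. By carrying out the isotopy of the
link in a small spherical shell we achieve the claim near all vertices.

Consider an edge with panels $F,F'$, and measure angles around it. Let
$A,A'\subset\R$ be the sets of angles of the half planes of
$\Lambda_F,\Lambda_{F'}$ bounded by its line. Consecutive elements of either set
differ by $\alpha$ or $\pi-\alpha$, hence by less than $\pi$. A thin tube around
the edge meets $S$ in a band with the edge as its core. Near the two ends the
band is given by pairs $(\vartheta,\vartheta')\in A\times A'$ with
\begin{equation}\label{order}
\vartheta<\vartheta'<\vartheta+2\pi ,
\end{equation}
where we choose the first pair and obtain the second by following the band.
The two pairs record the twisting of the band and so determine it up to an
isotopy fixing the edge and the ends.

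One can pass from the first pair to the second, keeping (\ref{order}), by moving
one entry at a time to the next element of $A$ or $A'$ towards its target. If one
entry has arrived, or if the entries have to move in opposite senses, every such
step is allowed. If they have to move in the same sense, one of them has a free
angle of at least $\pi$ in front of it. We realize the steps at distinct points
of the edge. For a step of $F$ we join the old half plane to the new one by the
sector between them in a plane of $\Lambda_F$ transversal to the edge, and
similarly for $F'$. In a sufficiently thin tube this is an embedded band of the
required kind with the right twisting.
\end{proof}

\begin{lemma}\label{fill}
Let $D\subset\R^3$ be a disc in which a neighbourhood of $\partial D$ consists
of $N$-triangles of $\Lambda$, and let $\Omega\subset\R^3$ be an open set
containing $D\setminus\partial D$. Then there is a $\Lambda$-disc $D'$ with
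$\partial D'=\partial D$ and $D'\setminus\partial D\subset\Omega$.
\end{lemma}

\begin{proof}
Cubes, squares and axes refer to the coordinates $\xi_i$.

1.) (An annulus without oblique faces) In the given neighbourhood choose a
simple closed curve $\gamma$ parallel to $\partial D$ which avoids the vertices
of the $N$-triangles. Near each point of $\gamma$ the disc is a plane or a union
of two half planes. Replace $N$ by a large multiple. For each oblique
$N$-triangle of $D$ meeting $\gamma$ consider the tetrahedron containing it. It
meets $D$ in this triangle only, unless the triangle has an edge on a crease of
angle $\alpha$, in which case it meets $D$ in two faces. Two of these tetrahedra
meet at most in a common vertex or edge of their oblique faces. Hence we can push
$D$ across all of them, exchanging the faces in $D$ for the other ones, none of
which is oblique. Afterwards $\gamma$ has an annular neighbourhood $W\subset D$
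lying in non-oblique planes of $\Lambda$. Let $D_0\subset D$ be the closed disc
bounded by $\gamma$.

2.) (A grid) Choose a grid of cubes with rational vertices, in general position
with respect to $D$, and let $K$ be the union of the closed cubes meeting $D_0$.
If the grid is fine enough, then $K\subset\Omega\setminus\partial D$ and
$K\cap D\subset D_0\cup W$. A cell of the grid in $\partial K$ misses $D_0$, since
it belongs to a cube outside $K$. So $D$ meets the squares in $\partial K$ in
axis-parallel polygons with rational vertices. An isotopy supported in the
interior of $K$ and preserving all cells gives this property for the remaining
squares of $K$ as well: first move the points of $D$ on the grid edges, then the
arcs and circles in the squares.

3.) (Discs in a cube) For a cube $C\subset K$ the set $D\cap\partial C$ now
consists of disjoint closed axis-parallel polygons $\gamma_j$, which avoid the
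corners of $C$ and cross its edges transversally. Let $\Delta_j\subset\partial C$
be the disc bounded by $\gamma_j$ that misses one fixed corner. These discs are
nested or disjoint. Choose small rational $\varepsilon_j>0$, with
$\varepsilon_j<\varepsilon_k$ if $\Delta_j\subsetneq\Delta_k$, and thicken the
part of $\Delta_j$ in each face of $C$ to a prism of depth $\varepsilon_j$ inside
$C$. These prisms form a ball which meets $\partial C$ in $\Delta_j$. The rest of
its boundary is a $\Lambda$-disc spanning $\gamma_j$, and these discs are
pairwise disjoint.

For one cube after the other we replace $D\cap C$ by these discs. Each step
removes a compact subsurface from the interior and closes the new boundary
curves by discs. Thus the surface stays embedded and all its components keep
genus $0$. In the end the component containing $\partial D$ is the desired
disc.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{replace}]
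Apply Lemma~\ref{collar}. Then apply Lemma~\ref{fill} to one panel after the
other, with $\Omega$ the complement of all other panels.
\end{proof}

\section{A flat flexible torus}\label{sec:torus}

For small $t\geq0$ define continuous functions $\beta,\gamma$ with
$\beta(0)=75^\circ$, $\gamma(0)=15^\circ$ by
\[
\cos(\beta-\gamma)=\frac{1+\sec t}{4},\qquad
\cos(\beta+\gamma)=\frac{1-\sec t}{4}.
\]
Then $\gamma$ is strictly increasing and
$\cos\beta\cos\gamma=\sin\beta\sin\gamma\cos t=\frac14$. The unit vectors
\begin{align*}
u_1&=(\cos\beta,\ \sin\beta,\ 0), &
v_1&=(\cos\gamma,\ \sin\gamma\cos t,\ \sin\gamma\sin t),\\
u_2&=(-\cos\beta,\ \sin\beta,\ 0), &
v_2&=(\cos\gamma,\ -\sin\gamma\cos t,\ -\sin\gamma\sin t)
\end{align*}
therefore satisfy, for all $t$,
\begin{equation}\label{gram}
u_1\cdot v_1=\tfrac12,\qquad u_1\cdot v_2=u_2\cdot v_1=0,\qquad
u_2\cdot v_2=-\tfrac12 .
\end{equation}
Let $P$ be the boundary of the rhombus with sides $10u_1,10u_2$ and $Q$ that of
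the rhombus with sides $v_1,v_2$, both centered at the origin. The map
$(z,w)\mapsto z+w$ takes the sixteen faces of the torus $P\times Q$ to
parallelograms, and by (\ref{gram}) each of them moves rigidly as $t$ varies.
The diagonal of $Q$ of length $|v_1+v_2|=2\cos\gamma$ is strictly decreasing.

From now on we consider the position $t=0$, in which all faces lie in the plane
$Z=0$. Two edges of a regular tetrahedron make an angle of $60^\circ$ or
$90^\circ$. Hence we can give each face a frame having its vertices as points
and its edges on lines.

\begin{lemma}\label{generic}
The sixteen vertices of the flat torus are distinct. Apart from common end
points its edges meet only in finitely many \underline{crossings}. Each crossing
is an interior point of exactly two edges, which make an angle of $30^\circ$ or
$90^\circ$.
\end{lemma}

\begin{proof}
Opposite sides of $P$ have distance $5$, and $Q$ has diameter less than $2$.
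Thus the four copies of $Q$ are disjoint, and each of them meets only those long
edges which start at its own vertices. The long edges have azimuths $75^\circ$
and $105^\circ$, while the sides and diagonals of $Q$ have azimuths
$\pm15^\circ,0^\circ,90^\circ$. So no two long edges are collinear, and
non-parallel ones make an angle of $30^\circ$. A long edge either leaves its
copy of $Q$ at once, or it starts at an obtuse corner and follows an altitude of
the rhombus, whose foot is an interior point of a side. Each side of a copy of
$Q$ is crossed at most once in this way, which excludes triple points.
\end{proof}

\bn
The layers of the flat torus can be ordered consistently. Identify the plane
$Z=0$ with $\C$. Since $|w|<1<|z|$ on $P\times Q$, the function
\[
Z_0(z,w)=\arg\frac{z}{z+w}\in\left(-\frac\pi2,\frac\pi2\right)
\]
is continuous. The pair $(z+w,Z_0)$ determines $\arg z$, hence $z\in P$, hence
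$w$. So $Z_0$ orders the points of $P\times Q$ over each point of the plane.

\begin{definition}
A \underline{stacking} over a subset of the plane is a continuous real function
on its preimage in $P\times Q$ which vanishes on the edges and orders the points
over each point of the plane, strictly, in the same way as $Z_0$.
\end{definition}

\noindent
Used as $Z$-coordinate, a stacking embeds that part of the torus and leaves the
edges in place. Near any point other than a crossing a stacking exists: the edges
are mapped injectively there, so that one can subtract a suitable function of
$z+w$ from $Z_0$. The defining conditions are convex, so stackings can be glued
by a partition of unity on the plane. They can be made piecewise linear by
choosing triangulations for which $(z,w)\mapsto z+w$ is simplicial and
interpolating on the barycentric subdivision.

\begin{lemma}\label{baselinks}
If the torus is embedded by a stacking near one of its vertices, then this vertex
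is admissible.
\end{lemma}

\begin{proof}
Let $u^+,u^-$ be the directions of the long edges at the vertex, where $\arg z$
increases along $u^+$. The two faces containing $u^+$ pass above each of the other
edges which they cover, and the two faces containing $u^-$ pass below. By
(\ref{gram}) each of these pairs has one corner of $90^\circ$ and one of
$60^\circ$ or $120^\circ$. For a corner between the directions $u$ and $v$ choose
an arc as follows, in the upper hemisphere if $u=u^+$ and in the lower one if
$u=u^-$.

For $60^\circ$ take the horizontal arc. It has no edge direction in its
interior. For $90^\circ$ take the polygon $u,m,v$ with
$m=\frac12(u+v)\pm(0,0,1/\sqrt2)$, which is a direction of the frame of this
face. For $120^\circ$ take the upper or lower arc of Remark~\ref{arcs}.

These arcs lie in the right homotopy classes. Only an arc for $90^\circ$ and an
arc for $120^\circ$ in the same hemisphere could meet outside their end points.
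Say the first runs from azimuth $0^\circ$ to $90^\circ$; its elevation is at most
$45^\circ$. The second runs from $0^\circ$ to $\pm120^\circ$. Its middle segment
has elevation greater than $45^\circ$, and the rest of its last segment lies
outside the azimuths $[0^\circ,90^\circ]$. Its first segment stays within the
azimuths $[-30^\circ,30^\circ]$, where the two arcs lie in different planes
through $u$, of slopes $2\sqrt2$ and $\sqrt2$. So the curve is simple.
\end{proof}

\section{A crinkle of edge length 1}\label{sec:crinkle}

For small $h>0$ put $r=\sqrt{1-h^2}$ and $\omega=2\arcsin\frac1{2r}$. Take points
$b,x_1,x_2,x_3,d$ at consecutive angles $\omega$ on a circle of radius $r$, and
points $a,p$ on the axis of the circle at distance $h$ on either side of its
plane. Joining $a$ and $p$ to the path $b,x_1,x_2,x_3,d$ gives a disc of eight
unit triangles with boundary $abpd$. We call it a \underline{lens}. From
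$\omega=\frac\pi3+\frac{h^2}{\sqrt3}+O(h^4)$ we get
\begin{equation}\label{diag}
|b-d|^2=4r^2\sin^22\omega=3-7h^2+O(h^4).
\end{equation}
This analytic function has non-zero derivative for small $h>0$.

Now let $abc$ and $adc$ be unit triangles with $|b-d|$ slightly less than
$\sqrt3$. By (\ref{diag}) there is a lens with these vertices $a,b,d$. Let $\rho$
be the rotation about the line $bd$ with $\rho(a)=c$, and put $q=\rho(p)$,
$y_i=\rho(x_i)$. The rotation about $bd$ taking $a$ to $p$ commutes with $\rho$
and therefore takes $c$ to $q$. Hence $bpq$ and $dpq$ are unit triangles.
Together with the lens and its image under $\rho$ they form a disc of eighteen
unit triangles with boundary $abcd$, the \underline{crinkle}. It follows every
small rotation of $b$ and $d$ about the line $ac$, but $ac$ is not one of its
edges.

Choose coordinates with $a=(0,0,0)$, $c=(1,0,0)$ and with $b,d$ at the same
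positive height, $b$ on the side $Y>0$. By (\ref{diag}) this height is
$\mu h+O(h^3)$, where
\[
\mu=\tfrac12\sqrt7=1.32\ldots
\]
Of the two possible positions of the lens take the one with $p$ below $a$. The
rotation from $a$ to $p$ has angle $4h+O(h^3)$, so that to first order it lowers
$a$ by $2h$ and raises $c$ by $2h$. The points $x_i$ lie in the plane through
$b,d$ and the midpoint of $ap$, and the $y_i$ in the plane through $b,d$ and the
midpoint of $cq$. This gives the limits for $h\to0$ in Table~\ref{limits}.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lccccccccc@{}}
\toprule
 & $x_2$ & $x_1,x_3$ & $a$ & $p$ & $b,d$ & $q$ & $c$ & $y_1,y_3$ & $y_2$\\
\midrule
$X$ & $-1$ & $-\frac12$ & $0$ & $0$ & $\frac12$ & $1$ & $1$ & $\frac32$ & $2$\\[3pt]
$Y$ & $0$ & $\pm\frac{\sqrt3}2$ & $0$ & $0$ & $\pm\frac{\sqrt3}2$ & $0$ & $0$ &
$\pm\frac{\sqrt3}2$ & $0$\\[3pt]
$Z/h$ & $-3-2\mu$ & $-2-\mu$ & $0$ & $-2$ & $\mu$ & $2$ & $0$ & $2-\mu$ & $3-2\mu$\\
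\bottomrule
\end{tabular}
\caption{The vertices of the crinkle in the limit $h\to0$}\label{limits}
\end{table}

In the limit all edges project to edges of one triangular lattice. Let $G$ be the
union of these projections and the $X$-axis. Put
\[
\lambda=X+\frac{|Y|}{\sqrt3},\qquad
E=\left\{(X,Y)\ \middle|\ \lambda\leq\tfrac34,\ X^2+Y^2\leq4\right\},
\]
and let $R$ be the union of the rays $X\leq0$ and $X\geq1$ of the $X$-axis.

\begin{definition}
A \underline{hinge} is the union of two different, non-vertical half planes
which have a common edge in the plane $Z=0$ and otherwise lie above this plane.
Each half plane carries a frame, but need not lie in a plane of it. The edge is a
line of both frames, and they have the same points on it.
\end{definition}

\begin{lemma}\label{insert}
Let $H$ be a hinge with the $X$-axis as its edge and the origin as a point of its
frames, and let $\varepsilon>0$. A bounded disc in $H$ can be replaced by another
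one such that the resulting surface $H'$ is embedded, is divided into panels
(two of them unbounded, with the given frames), and has the following
properties.\\
1.) All vertices are admissible, and every sufficiently small rotation of the two
unbounded panels about the edge extends to a motion of $H'$.\\
2.) The part of the graph of $H'$ over the disc $X^2+Y^2\leq100$ projects into the
$\varepsilon$-neighbourhood of $G$.\\
3.) One has $Z>-\varepsilon$ on $H'$, and each point of $H'$ with $Z\leq0$
projects to $E\cup R$.
\end{lemma}

\begin{proof}
\underline{The crinkle and its surroundings}: Attach to the crinkle the triangles
of the lattice outside the rhombus $abcd$, within distance $20$ of the origin,
say. Here $b,d$ keep their positions, the lattice points on the $X$-axis stay at
height $0$, and all other lattice points are lifted to height $h/2$. We call
these triangles the apron.

Divide all heights by $h$ and pass to the limit. Over the rhombus there are only
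the triangles $bpq,dpq$. Over the other four triangles at $a$ there are three
layers, namely from top to bottom the apron, the half of the lens containing $a$,
and the half containing $p$. Over the other four triangles at $c$ the layers are
the half lens containing $q$, the half lens containing $c$, and the apron, because
\[
2-\mu>\tfrac12,\qquad 3-2\mu=3-\sqrt7>0 .
\]
Different vertices with the same projection have different heights. Thus the
limit is embedded, and so is the crinkle with its apron for small $h$.

Vertices of negative height occur only in the first lens and in $bpq,dpq$. On
each of these triangles $\lambda$ is affine in the limit, and
Table~\ref{limits} shows
\[
Z/h\ \geq\ \mu-(2+2\mu)(1-\lambda).
\]
For $\lambda\geq\frac34$ the right hand side is at least $(\mu-1)/2>0$. All other
triangles have positive height outside $R$. So 2.) and 3.) hold on this part of
the surface for small $h$.

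\underline{The vertices of the crinkle}: Each of the eighteen triangles is to be
a panel, with the frame of a tetrahedron erected on it. This makes
$p,q,x_i,y_i$ admissible. The half $Y\geq0$ of the apron is to belong to a single
panel. For it we take the frame $\Lambda_+$ of that tetrahedron on $abc$ for which
the three directions pointing below the plane $abc$ have azimuths
$30^\circ,150^\circ,270^\circ$, measured in this plane. For the other half of the
apron we take the mirror image $\Lambda_-$ and the mirror images of the arcs which
follow.

At $a$ the arc of the apron runs from $b$, at azimuth $60^\circ$, to the ray of
$R$, at $180^\circ$, and passes above the lens. We replace it by the arc in the
plane $abc$. In the limit this only changes the height over $x_1$ from $\frac12$
to $\mu$.

At $c$ it runs from $b$, at $120^\circ$, to the ray of $R$, at $0^\circ$, and
passes below the second lens. We replace it by the lower arc, whose vertices have
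azimuths $120^\circ,150^\circ,30^\circ,0^\circ$. Except for its last point this
arc lies in $Y>0$, so it meets its mirror image nowhere else.

At $b$ it runs from $a$, at $240^\circ$, above $x_1$, at $180^\circ$, and then
below $y_1$, at $0^\circ$, to $c$, at $-60^\circ$. We follow the plane $abc$ from
$240^\circ$ through $180^\circ$ to $60^\circ$, and then the lower arc from
$60^\circ$ to $-60^\circ$.

For small $h$ the two lower arcs leave the horizontal plane steeply, the arcs
of the crinkle are almost horizontal, and none of the latter passes below an end
point of a lower arc. Hence the new curves are simple and their arcs lie in the
old homotopy classes. So $a,b,c,d$ are admissible.

Fix $h$. Everything proved so far persists if $\Lambda_+$ together with $b$, and
$\Lambda_-$ together with $d$, are rotated independently about the $X$-axis through
sufficiently small angles.

\underline{Changing the frames}: Measure the angle $\vartheta$ about the $X$-axis
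from the positive $Y$-axis. Let $\Lambda_0$ be the frame of the half plane of $H$
with the smaller angle. Its planes through the axis have angles $\vartheta_0$ and
$\vartheta_0+\alpha$, say. Let $\Pi_j$ be the plane at the angle
$\vartheta_0+j\alpha$ and, for $j\geq1$, let $\Lambda_j$ be the mirror image of
$\Lambda_{j-1}$ in $\Pi_j$. Then $\Lambda_{j-1}$ and $\Lambda_j$ share the plane
$\Pi_j$ and have the same points and lines in it. At most one $\Pi_j$, $j\in\Z$,
is horizontal or vertical. Using $\Pi_0,\Pi_{-1},\ldots$ instead of
$\Pi_1,\Pi_2,\ldots$ if necessary, we may assume that it does not occur. The frame
$\Lambda_{2j}$ arises from $\Lambda_0$ by rotation through $2j\alpha$, and these
angles are dense modulo $2\pi$. Since $\Lambda_+$ is also a rotated copy of
$\Lambda_0$, the previous paragraph allows us to assume $\Lambda_+=\Lambda_k$ for
some even $k$. In the same way the other frame of $H$ is joined to $\Lambda_-$ by
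reflections in planes $\Pi'_1,\ldots,\Pi'_l$.

Put $\nu=|X|+\sqrt{(Y^2+Z^2)/3}$. In a half plane bounded by the axis, the set
$\nu=n$ consists of two sides of the equilateral triangle with base $[-n,n]$.
Choose rational numbers $n_1>\dots>n_k>n'_1>\dots>n'_l>200$. Replace the two half
planes of $H$ by the surfaces $\vartheta=f(\nu)$ and $\vartheta=f'(\nu)$, where
$0<f<f'<\pi$ are continuous functions as follows. For large $\nu$ they are the
angles of $H$. The value $f(n_j)$ is the angle of the upper half of $\Pi_j$, and
$f'(n'_j)$ that of the upper half of $\Pi'_j$. For $\nu\leq100$ they equal $\pi/4$
and $3\pi/4$. The two surfaces meet only in the axis and lie in $Z>0$ otherwise.

Add the paths $\nu=n_j$ in the first surface and $\nu=n'_j$ in the second to the
graph, and pass to a piecewise linear approximation containing the graph. The
first surface is now cut into panels, which receive the frames
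$\Lambda_0,\ldots,\Lambda_k$ from the outside inwards, and likewise the second.
The new vertices have degree 2 or 3. At the apex of a path the plane $\Pi_j$
itself provides a link of the required kind. At an end point take the upper half
of $\Pi_j$ and, for the third panel, a different half plane of its frame. By
Remark~\ref{arcs} these vertices are admissible. As no $\Pi_j,\Pi'_j$ is vertical,
the projections of the paths avoid the disc $X^2+Y^2\leq100$ if the $n_j,n'_j$
are large.

For $\nu\leq100$ the surface is the graph of $|Y|$. Replace its central part by
the crinkle with its apron, and interpolate by the graph of a function which is
zero on the axis and positive elsewhere. This is $H'$, and it satisfies 2.) and
3.). For the motion, let the panels with frames $\Lambda_0,\ldots,\Lambda_k$ move
as one rigid body, and likewise those on the other side. Then $b$ and $d$ rotate
about $ac$, and the crinkle follows.
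\end{proof}

\begin{remark}\label{scale}
A hinge and its frames are invariant under homotheties with positive rational
ratio centered at a point of the frames on the edge. So Lemma~\ref{insert} can be
applied inside an arbitrarily small neighbourhood of any given point of the edge,
and such that, in the rescaled coordinates of the lemma, this point lies in a
prescribed open interval of the $X$-axis.
\end{remark}

\section{Removing the crossings}\label{sec:crossings}

One crinkle lifts a hinge over an edge crossing it at a right angle. An edge
crossing at $30^\circ$ runs over the first lens, and we need two further, smaller
crinkles to lead it underneath.

\begin{lemma}\label{cross}
Let $U$ be a hinge and let $L$ be the mirror image of a hinge in the plane $Z=0$.
Assume that their edges cross at $30^\circ$ or $90^\circ$. Then $U$ and $L$ can be
changed over an arbitrarily small disc around the crossing such that both are
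embedded and have property 1.) of Lemma~\ref{insert}, and such that each point of
$U$ is strictly higher than each point of $L$ with the same projection.
\end{lemma}

\begin{proof}
Let $G_U,G_L$ be the projections of the graphs of the changed surfaces. It
suffices to achieve the inequality over $G_U\cap G_L$. Indeed, the set $B$ over
which it fails is then a compact subset of the small disc, covered by the
complements of $G_U$ and $G_L$. Choose functions $\varphi,\psi\geq0$, supported in
this disc and away from $G_U$ and $G_L$ respectively, with $\varphi+\psi$ large on
$B$. Raising $U$ by $\varphi$ and lowering $L$ by $\psi$ gives the inequality
everywhere, keeps both surfaces embedded, and changes nothing near their graphs.

In both cases we apply Lemma~\ref{insert} to $U$ and use its coordinates. The edge
$\ell$ of $L$ meets the $X$-axis in a point $(\tau,0)$, and by Remark~\ref{scale}
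we may prescribe an open interval for $\tau$.

\underline{Angle $90^\circ$}: Take $\frac34<\tau<1$ and leave $L$ unchanged. Then
$G_L=\ell$ misses $E\cup R$, so that $U$ has positive height over it.

\underline{Angle $30^\circ$}: By the symmetry of $G$, $E$ and $R$ we may assume
that $\ell$ has azimuth $30^\circ$, and we orient it in this way. First consider
the limiting position $\tau=1$. Then $\ell$ meets $G$ in the four points
\[
m_1=\left(-\tfrac12,-\tfrac{\sqrt3}2\right),\quad
m_2=\left(\tfrac14,-\tfrac{\sqrt3}4\right),\quad
m_3=(1,0),\quad
m_4=\left(\tfrac74,\tfrac{\sqrt3}4\right),
\]
which come from $x_3$, the midpoint of $ad$, the vertex $c$ and the midpoint of
$y_1y_2$. The last two are not in $E$. Let $\Delta_1,\Delta_2$ be the closed discs
of radius $\frac1{10}$ about $m_1,m_2$. In $\Delta_2$ the set $G$ is a line
perpendicular to $\ell$. In $\Delta_1$ it consists of three rays from $m_1$,
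towards $d$, $a$ and $x_2$. They make angles of $30^\circ$, $30^\circ$ and
$90^\circ$ with the positive direction of $\ell$, so none of them points
backwards.

For $i=1,2$ apply Lemma~\ref{insert}, upside down and with any value of its
parameter, to $L$ over the interior of $\Delta_i$. Take the oriented line $\ell$
as its first axis and let $m_i$ have a coordinate strictly between $\frac34$ and
$1$. In these coordinates $G\cap\Delta_i$ lies in the half plane where the first
coordinate exceeds $\frac34$, and it meets the axis only in $m_i$. By 3.) the new
surface $L$ has negative height over $G\cap\Delta_i$. By compactness there is
$\eta>0$ such that $L$ has height less than $-\eta$ over the $\eta$-neighbourhood
of $G\cap(\Delta_1\cup\Delta_2)$.

With a smaller $\eta$ this remains true under all sufficiently small horizontal
translations of the new $L$. We may therefore keep its shape fixed and only now
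change $U$, with $\varepsilon$ small compared to $\eta$ and with $\tau<1$ close to
$1$. A small translation along $\ell$ puts the two crinkles of $L$ at points of its
frames.

Consider a point of $G_U\cap G_L$. If it lies in $\Delta_1\cup\Delta_2$, then by
2.) and 3.) the heights over it are less than $-\eta$ on $L$ and greater than
$-\varepsilon$ on $U$. Otherwise it lies on $\ell$, and $L$ has height $0$ there.
By 2.) the point is close to $m_3$ or $m_4$ or has distance more than $10$ from
the origin, so it is not in $E$. Nor is it in $R$, since $0<\tau<1$. Hence $U$ has
positive height over it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
1.) (A panelled torus) Choose small disjoint discs around the crossings of
Lemma~\ref{generic}. The preimage of such a disc $\Delta$ in $P\times Q$ consists
of finitely many discs, on which $Z_0$ has disjoint ranges. Two of them contain
an edge. Call the higher one $U$ and the lower one $L$. The others are mapped
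homeomorphically onto $\Delta$.

Lift the two faces of $U$ to graphs of positive multiples of the distance from
its edge. If both lie on the same side of the edge, take different multiples, in
the order given by $Z_0$. Lift $L$ in the same way with negative multiples. Now
apply Lemma~\ref{cross} over the interior of $\Delta$. Since $U$ is then strictly
above $L$, the remaining discs can be inserted as graphs over $\Delta$, above,
between and below these two, in the order given by $Z_0$. Near $\partial\Delta$ the
result is a stacking. Glue these stackings to a stacking over the rest of the
plane.

We have obtained an embedded panelled torus. Its vertices are admissible by
Lemmas~\ref{baselinks} and~\ref{cross}. For small $t$ the motion of the sixteen
parallelograms from Section~\ref{sec:torus} extends to a motion of it.

2.) (Genus 1) Apply Proposition~\ref{replace}. The graph, and hence the motion, is
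not affected. Choose one $N$ such that each panel is a union of $N$-triangles of
its frame and each vertex of the graph is a vertex of these. On an edge of the
graph both panels induce the subdivision into segments of length $1/N$. So the
triangles form an embedded simplicial torus $S_1$, and after enlarging by the
factor $N$ its edges have length $1$. The motion moves every triangle
isometrically, and the realization stays embedded for small $t$. Different values
of $t$ give non-congruent realizations, because the diagonal of $Q$ is strictly
decreasing.

3.) (Genus $g$) Before enlarging, pick a panel $F$ and normalize the motion such
that $F$ is at rest. After a push as in the proof of Lemma~\ref{fill} we may assume
that $F$ has a non-oblique face. Take $g$ copies of the torus, translated far apart
by vectors which are rational with respect to $\Lambda_F$. Join this face in each
copy to the same face in the next one by a path in the common exterior. Choose the
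paths disjoint, with rational vertices and with segments parallel to the axes of
$\Lambda_F$. Forming connected sums along thin tubes of cubes around the paths gives
a surface $S_g$ of genus $g$, in which the copies of $F$ and the tubes consist of
$N$-triangles of $\Lambda_F$ for a suitable $N$. Keeping this part at rest, we can
move the $g$ copies independently, and we conclude as in 2.).
\end{proof}

\section{Congruent triangles}\label{sec:congruent}

The six edge directions of a regular tetrahedron form three perpendicular pairs.
A \underline{colouring} of its frame assigns the colours $1,2,3$ to these pairs.
Let $T$ be an acute triangle with side lengths $\ell_1,\ell_2,\ell_3$. There is a
tetrahedron with four faces congruent to $T$, and its opposite edges have equal
lengths. So a coloured frame determines a second {\sc Euclid}ean metric on
3-space, the $T$-metric, in which its directions of colour $i$ have length
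$\ell_i$. In this metric all $N$-triangles are congruent to $\frac1N T$.

\begin{proof}[Proof of Theorem~\ref{congruent}]
1.) (Colours) We colour all frames such that each edge of the graph gets the same
colour from both its panels. Give $u_1,v_2$ the colour $1$ and $u_2,v_1$ the colour
$2$. By (\ref{gram}) this extends to the frames of the sixteen faces. In
Lemma~\ref{insert} transport the colourings by the reflections in the planes
$\Pi_j,\Pi'_j$. Colour the edges of the crinkle by their three directions in the
limit $h\to0$, the direction of $ac$ having the colour of the hinge. This
prescribes colourings of $\Lambda_+$ and $\Lambda_-$. The half-turn about a line of
a frame preserves the frame and interchanges the two other colours. Hence also the
coloured frame $\Lambda_+$ is a rotated copy of $\Lambda_0$. Since the angles
$2j\alpha$ are dense modulo $2\pi$, we can achieve $\Lambda_k=\Lambda_+$ including
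the colours, and likewise for $\Lambda_-$.

2.) (Realizations) It suffices to treat one torus, since the $g$ copies are
attached independently to one rigid part. Fix a small $t_0>0$. We construct for
each panel an affine map which is isometric from its $T$-metric to the standard
metric, such that these maps agree on common edges. They will depend continuously
on $T$ and on one free parameter, and will reduce to the maps $g_F(t_0)$ for the
unit triangle and one value of this parameter.

Choose $u_1,u_2$ of lengths $\ell_1,\ell_2$, with the angle between them as the
parameter. The $T$-metrics prescribe $|v_j|$ and $u_i\cdot v_j$. As $v_1,v_2$ do
not lie in the plane of $u_1,u_2$ at $t_0$, these conditions determine them
continuously near their positions at $t_0$. This gives the maps for the sixteen
faces. Extend them along each chain $\Lambda_0,\ldots,\Lambda_k$ by reflecting in
the images of the planes $\Pi_j$.

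For each crinkle this places $a,b,c,d$, and after rescaling $abc$ and $cda$ are
copies of $T$ with $|a-b|=|c-d|$ and $|a-d|=|c-b|$. Build a lens with $|a-p|=2h$,
with the path $b,x_1,x_2,x_3,d$ in the bisecting plane of $ap$, and with the edge
lengths prescribed by the colours. Its diagonal $|b-d|$ is a smooth function of
$h$ and $T$. By (\ref{diag}) and the implicit function theorem we can choose $h$
so that the lens fits the given points $a,b,d$. Let $\sigma$ be the reflection in
the bisecting plane of $bd$, followed by that rotation about $bd$ for which
$\sigma(a)=c$. As second lens take the image of the first under $\sigma$. Its edges
have the right colours, because in the flat limit $\sigma$ acts on the lattice as a
point reflection, and for the unit triangle it is the lens used before. Since
$\sigma$ commutes with the rotations about $bd$, the triangles $bpq$ and $dpq$ with
$q=\sigma(p)$ are again rotated copies of $bac$ and $dac$. This gives the maps for
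the eighteen panels of the crinkle.

After enlarging by $N$, these affine maps define realizations with all faces
congruent to $T$. For $T$ close to the unit triangle they are close to an embedded
realization and hence embedded. Different angles between $u_1$ and $u_2$ give
different diagonals of $P$, and so non-congruent realizations.
\end{proof}

\begin{remark}
Section~\ref{sec:panels} and Lemmas~\ref{insert} and~\ref{cross} do not change the
topology of the surface. The handle comes only from the torus of
Section~\ref{sec:torus}, for which we have found no substitute of genus $0$. Whether
there is an embedded flexible sphere with all edges of length $1$ remains open.
\end{remark}

\end{document}
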